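\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,euscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bG}{\mathbb G}
\newcommand{\Fl}{\EuScript F}
\newcommand{\Hom}{\mathrm{Hom}}
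\newcommand{\tp}{\mathrm{top}}
\newcommand{\T}{\otimes}

\begin{document}

\title{Degenerate flag varieties without cell decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The PBW degenerate flag varieties of types $A$ and $C$ are paved by affine cells.
We prove that in rank at least four no other simple Lie algebra has this property.
In types $B$, $D$ and $E$ the complete degenerate flag variety has no cell decomposition,
whichever regular weight is used to define it. We also describe the degenerate orthogonal
Grassmannians explicitly, and we show that odd rational cohomology and torsion of every
prime order occur among them.
\end{abstract}

\maketitle

\section*{Introduction}
Let $\g=\fb\oplus\fn^-$ be a complex simple Lie algebra and let $M=\dim\fn^-$.
An irreducible module $V_\la$ with highest weight vector $v_\la$ is filtered by the subspaces
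$F_s=U(\fn^-)_{\le s}v_\la$. The operators from $\fn^-$ commute on the associated graded space
$V^a_\la$, so they define an action of the vector group $\bG_a^M$. The degenerate flag variety
of Feigin \cite{Fe1} is
\[
\Fl^a_\la=\overline{\bG_a^M\cdot[v_\la]}\subset\bP(V^a_\la).
\]

By a cell decomposition of a variety we mean a finite filtration by closed subsets whose
successive differences are affine spaces. In \cite{Fe2} Feigin found such decompositions of
$\Fl^a_\la$ in type $A$. For complete flags the cells correspond to Dellac configurations, and the
Poincar\'e polynomial is a $q$-analogue of a normalized median Genocchi number.
Type $C$ was treated in \cite{FFiL}. In both types every $\Fl^a_\la$ turned out to be a Schubert
variety \cite{CL}, \cite{CLL}, and cell decompositions are now known for all quiver Grassmannians
of Dynkin type \cite{CEFR}. We refer to \cite{Fe3} for a survey.

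It is natural to ask for the same picture in the other types. Bigeni and Feigin \cite{BF}
constructed orthogonal varieties whose cells are counted by symmetric Dellac configurations, but
these are reducible and so differ from $\Fl^a_\la$. Enugandla, Fang, Fourier and Steinert
\cite{EFFS} obtained Schubert varieties in all classical types by making $\fn^-$ only partially
abelian (see also \cite{M}). Our first theorem says that for the varieties $\Fl^a_\la$ themselves
the desired cells do not exist.

\begin{thm}\label{main}
Let $\g$ be a simple Lie algebra of rank at least four.
\begin{enumerate}
\item[(a)] The varieties $\Fl^a_\la$ have cell decompositions for all dominant $\la$ if and only if
$\g$ is of type $A$ or $C$.
\item[(b)] If $\g$ is of type $B$, $D$ or $E$ and $\la$ is regular, then $\Fl^a_\la$ has no cell
decomposition.
\item[(c)] If $\g$ is simply laced and $\om_i$ is a fundamental weight, then $\Fl^a_{\om_i}$ has a
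cell decomposition if and only if $\om_i$ is minuscule.
\end{enumerate}
\end{thm}

In each negative case we prove that $H^{\mathrm{odd}}(\Fl^a_\la;\bF_2)\ne0$. Hence these varieties
are not even homotopy equivalent to Schubert varieties. The proof requires neither equations for
$\Fl^a_\la$ nor flatness of the degeneration. By Smith theory, vanishing of odd cohomology passes to
suitable fixed point sets, and we can compute one such set exactly. It contains the join of two
conics, which contributes a class of order two in degree five.

Next we show that inverting $2$ does not remove the obstruction. In Theorem \ref{points} we list the
points of the degenerate orthogonal Grassmannians. This leads to the following formula, where
$\sigma$ denotes the hyperplane class of the ordinary Grassmannian $Gr(4,w)$.

\begin{thm}\label{odd}
Let $\g=\so_{w+8}$ with $w\ge4$. With coefficients in $\bZ[1/2]$,
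\[
H^{2i+7}(\Fl^a_{\om_4})\simeq H^{2i}(Gr(4,w))\big/\sigma H^{2i-2}(Gr(4,w)),\qquad i\ge1,
\]
and the remaining odd cohomology groups of $\Fl^a_{\om_4}$ vanish.
\end{thm}

\begin{cor}\label{torsion}
If $\g=\so_N$, $k\ge4$ and $N\ge2k+6$, then $\Fl^a_{\om_k}$ has nonzero rational cohomology in some
odd degree. For every prime $p$ there is a degenerate orthogonal Grassmannian with $p$-torsion in
its integral cohomology.
\end{cor}

Three questions remain open. We do not settle the existence of cell decompositions in types $B_3$
and $G_2$. In type $F_4$ our counterexample is the adjoint weight, and regular weights are not
covered. Finally, we do not know whether a complete degenerate flag variety can have odd rational
cohomology.

The plan of the paper is as follows.\\
Section \ref{sec1} contains the algebraic and topological preliminaries.\\
Section \ref{sec2} is devoted to the proof of Theorem \ref{main}.\\
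Section \ref{sec3} treats the orthogonal Grassmannians, their odd cohomology and their Poincar\'e
polynomials.

\section{PBW degeneration and fixed points}\label{sec1}
\subsection{Definitions}
We number simple roots as in Bourbaki and denote root vectors by $e_\al\in\fb$ and $f_\al\in\fn^-$.
Let $B$ be the Borel subgroup of the simply connected group of $\g$. It acts on $V^a_\la$ and fixes
the line $\bC v_\la$. This action is compatible with its action on $\fn^-\simeq\g/\fb$ (see
\cite{Fe1}).

For a nonzero finite-dimensional space $A$ of polynomials on $\fn^-$, let $X(A)$ be the closure of the
image of the evaluation map $\fn^-\dashrightarrow\bP(A^*)$. Let $A_\la$ be the space of functions
\[
x\mapsto\gamma(\exp(x)v_\la),\qquad \gamma\in(V^a_\la)^*.
\]
Since $V^a_\la$ is cyclic, $A_\la\simeq(V^a_\la)^*$ and $\Fl^a_\la=X(A_\la)$. This is the usual
presentation of an Euler-symmetric variety \cite{FH}. The space $A_\la$ is stable under
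differentiation, and it is graded both by the root lattice and by degree.

Let $x_\al$ be the coordinates on $\fn^-$. A grading of $\bC[\fn^-]$ is \emph{admissible} if $x_\al$
has degree $c+\tau(\al)$, where $c\in\bZ$ and $\tau$ is an integer valued linear function on the root
lattice. For a graded subspace $A$ we write $A^\tp$ for its nonzero component of largest degree.
The \emph{degree of a polynomial along} a subspace is the largest degree of its restrictions to
translates of the subspace. This degree is additive on products.

\begin{lem}\label{basic}
\begin{enumerate}
\item[(i)] $A_\la$ is spanned by the lowest degree terms of the functions
$x\mapsto\gamma(\exp(x)v_\la)$ with $\gamma\in V_\la^*$, computed in $V_\la$.
\item[(ii)] $A_\la A_{\la'}\subset A_{\la+\la'}$.
\item[(iii)] Let $y\in\g/\fb$ lie in the closure of $B\cdot f_\al$. Then all elements of $A_\la$ have
degree at most $\la(\al^\vee)$ along $\bC y$.
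\item[(iv)] Let $\fl$ be a standard Levi subalgebra and $\fl^-=\fl\cap\fn^-$. Let $A_\la(\fl)$ be the
space attached to the irreducible $\fl$-module of highest weight $\la$. Then
$A_\la(\fl)=A_\la^\tp$ for an admissible grading, and $A_\la(\fl)$ is also the space of restrictions of
$A_\la$ to $\fl^-$.
\end{enumerate}
\end{lem}
\begin{proof}
The space $F_s$ is spanned by the vectors $x^iv_\la$ with $x\in\fn^-$ and $i\le s$. So the function in
(i) has no terms of degree less than $s$ exactly when $\gamma(F_{s-1})=0$. In that case its term of
degree $s$ is the function defined by $\gamma|_{F_s/F_{s-1}}$. This proves (i), and (ii) follows from
the embedding $V_{\la+\la'}\subset V_\la\T V_{\la'}$.

Applying $B$ to the relation $f_\al^{\la(\al^\vee)+1}v_\la=0$ gives
$y^{\la(\al^\vee)+1}v_\la=0$ in $V^a_\la$, which is (iii).

For (iv), note that $U(\fl^-)v_\la$ is the sum of the weight spaces of $V_\la$ whose weights differ
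from $\la$ by the root lattice of $\fl$. Only monomials in $\fl^-$ contribute to these spaces, so the
two PBW filtrations on them agree. Take $c=0$, with $\tau$ equal to $0$ on the simple roots of $\fl$
and to $-1$ on the other simple roots.
\end{proof}

\subsection{Fixed points}
We call a projective variety \emph{even over a field} if its cohomology with coefficients in that
field vanishes in odd degrees. A projective variety with a cell decomposition is even over every
field.

We need the Smith--Floyd inequality (\cite{Fl}, \cite[Chapter III]{Br}). It states that the total Betti
number of the fixed point set $X^\Gamma$ is at most that of $X$. It holds over $\bF_2$ when $\Gamma$ is
a finite $2$-group, and over $\bQ$ when $\Gamma$ is a circle. Here is a standard consequence.

\begin{lem}\label{smith}
Let an algebraic torus $S$ act linearly on a projective variety $X$, and let $\Gamma\subset S$ be a
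closed subgroup whose group of components is a $2$-group. If $X$ is even over $\bF_2$, then so is
$X^\Gamma$. For $\Gamma\simeq\bC^*$ the same holds over $\bQ$.
\end{lem}
\begin{proof}
Elements of $2$-power order are Zariski dense in $\Gamma$, so $X^\Gamma$ is the fixed point set of a
finite $2$-group. If $\Gamma\simeq\bC^*$, it is also the fixed point set of a circle. Therefore
\[
\dim H^*(X^\Gamma)\le\dim H^*(X)=\chi(X)=\chi(X^S)=\chi(X^\Gamma),
\]
which forces the odd cohomology of $X^\Gamma$ to vanish.
\end{proof}

\begin{cor}\label{top}
Let $A$ be graded with respect to an admissible grading. If $X(A)$ is even over $\bF_2$ or over $\bQ$,
then $X(A^\tp)$ is even over the same field. In particular, evenness passes from $\Fl^a_\la$ to the
degenerate flag variety of weight $\la$ of any standard Levi subalgebra.
\end{cor}
\begin{proof}
The grading defines an action of $\bC^*$ on $X(A)$, and $P=\bP((A^\tp)^*)$ is a component of the fixed
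point set in $\bP(A^*)$. It suffices to show that $X(A)\cap P=X(A^\tp)$. The linear projection onto $P$
is the identity on $P$ and maps $X(A)$ into $X(A^\tp)$ wherever it is defined. This gives one
inclusion. The projection of a point lies in the closure of its $\bC^*$-orbit, which gives the other.
\end{proof}

\subsection{Joins}
Let $X$ and $Y$ be projective varieties lying in disjoint linear subspaces. Their join $J$ is the union
of the lines meeting both of them. Assume that $X$ and $Y$ have cell decompositions, and let $P_X$, $P_Y$
be their Poincar\'e polynomials in $q=t^2$. We regard $H^*(X)$ and $H^*(Y)$ as modules over the
polynomial ring in the hyperplane class $\sigma$.

\begin{lem}\label{join}
Take coefficients in a subring $\Bbbk\subset\bQ$. Then $H^{2i+1}(J)$ is the degree $2i$ part of the
quotient of $H^*(X)\T_{\Bbbk[\sigma]}H^*(Y)$ by the images of $H^*(X)\T1$ and $1\T H^*(Y)$. Moreover,
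\begin{equation}\label{joinP}
\sum_i\bigl(b_{2i}(J)-b_{2i+1}(J)\bigr)q^i=P_X+P_Y+(q-1)P_XP_Y.
\end{equation}
\end{lem}
\begin{proof}
The join is the double mapping cylinder of $X\leftarrow C\to Y$, where $C$ is the circle bundle over
$X\times Y$ with Euler class $\sigma\T1-1\T\sigma$. The Mayer--Vietoris and Gysin sequences give
\begin{gather*}
0\to H^{2i-1}(C)\to H^{2i}(J)\to H^{2i}(X\sqcup Y)\to H^{2i}(C)\to H^{2i+1}(J)\to0,\\
0\to H^{2i-1}(C)\to H^{2i-2}(X\times Y)\to H^{2i}(X\times Y)\to H^{2i}(C)\to0.
\end{gather*}
Both statements follow.
\end{proof}

\begin{example}\label{conics}
On a smooth conic $\sigma$ is twice the class of a point. So the join $J$ of two conics has
$H^5(J;\bZ)=\bZ/2$.
\end{example}

\section{Obstructions to cell decompositions}\label{sec2}
\subsection{The adjoint representation}
In this subsection $\g$ has rank at least four and is not of type $A$ or $C$. Let $\theta$ be the
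highest root. We normalize the invariant form by $(\theta,\theta)=2$ and use it to identify the Cartan
subalgebra with its dual. The eigenspaces of $\mathrm{ad}\,\theta$ give a grading
$\g=\g_{-2}\oplus\dots\oplus\g_2$. Let $\fr$ be the orthogonal complement of $\theta$ in the Levi
subalgebra $\fl=\g_0$, and let $R$ be the adjoint group of $\fr$. We have
\[
\fn^-=\fl^-\oplus\g_{-1}\oplus\bC f_\theta .
\]

Give the coordinates on these three summands the degrees $1$, $0$ and $-1$. This grading is admissible,
since $x_\al$ has degree $1-(\al,\theta)$. Let $A'_\la$ be the top component of $A_\la$ for this
grading, and let $A''_\la$ be the top component of $A'_\la$ for the ordinary degree. By Corollary
\ref{top}, evenness of $\Fl^a_\la$ implies evenness of $X(A''_\la)$.

Let $D_\la$ be the top component of $A_\la(\fl)$ for the ordinary degree, and let $d$ be its degree.

\begin{lem}\label{first}
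$A'_\la=A_\la\cap(D_\la\T\bC[\g_{-1}])$.
\end{lem}
\begin{proof}
Expand $f\in A_\la$ in the coordinates on $\g_{-1}\oplus\bC f_\theta$. The coefficients are
restrictions to $\fl^-$ of derivatives of $f$, so they lie in $A_\la(\fl)$. Thus all terms have degree
at most $d$ in our grading, and those of degree $d$ lie in $D_\la\T\bC[\g_{-1}]$. The degree $d$ is
attained because $D_\la\subset A_\la$.
\end{proof}

Consider the quadratic map
\[
\mu(\xi)=[\xi,[\xi,e_\theta]],\qquad\xi\in\g_{-1},
\]
familiar from the geometry of adjoint varieties \cite{LM}. It takes values in $\fr$, because
$(\mu(\xi),\theta)=-([\xi,e_\theta],\xi)=0$. Let $\Sigma\subset\bP(\fr)$ be the closure of its
projectivized image.

\begin{lem}\label{adjoint}
The space $A''_\theta$ is spanned by the coordinates of $\mu$. Hence $X(A''_\theta)=\Sigma$.
\end{lem}
\begin{proof}
Here $v_\theta=e_\theta$ and $d=0$, so $A'_\theta$ consists of the restrictions of $A_\theta$ to
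$\g_{-1}$. We have $F_1=\g_2\oplus\g_1\oplus\bC\theta$ and $\g_{-1}=[f_\theta,\g_1]\subset F_2$.
So for $\xi\in\g_{-1}$ the vector $\xi^3v_\theta$ vanishes in $V^a_\theta$, while $\xi^2v_\theta$ is the
class of $\mu(\xi)$ in $\g_0/\bC\theta\simeq\fr$.
\end{proof}

The long roots of $\g$ contain a subsystem of type $D_4$. All long roots are conjugate, so we may assume
that $\theta$ is the highest root of this subsystem for a base $\al,\be_1,\be_2,\be_3$ with $\al$ at the
branch node. Then $(\al,\theta)=1$ and the $\be_i$ are roots of $\fr$. Put $h=\al-\theta/2$.

\begin{lem}\label{orbit}
The orbit of $f_\al+f_{\theta-\al}$ under the group of $\g_0$ is dense in $\g_{-1}$, and
$\Sigma=\overline{R\cdot[h]}$.
\end{lem}
\begin{proof}
The element $\xi_0=f_\al+f_{\theta-\al}$ is a principal nilpotent in a subalgebra $\msl_3$. It belongs to
an $\msl_2$-triple with semisimple element $2\theta$, and so $[\g_0,\xi_0]=\g_{-1}$. Further,
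$\mu(\xi_0)$ is a nonzero combination of $\al$ and $\theta-\al$ orthogonal to $\theta$. It is therefore
a nonzero multiple of $h$.
\end{proof}

\begin{prop}\label{Sigma}
The variety $\Sigma$ is not even over $\bF_2$.
\end{prop}
\begin{proof}
Let $\Gamma$ be the common kernel of $\be_1$ and $\be_2$ in the maximal torus of $R$. A character in the
rational span of $\be_1,\be_2$ has coefficients in $\frac12\bZ$, so the group of components of $\Gamma$ is a
$2$-group. The only roots in $\bZ\be_1+\bZ\be_2$ are $\pm\be_1$ and $\pm\be_2$. Thus
\[
\fr^\Gamma=\msl_2\oplus\msl_2\oplus\mathfrak z,
\]
where $\mathfrak z$ is the center. By Lemma \ref{smith} it suffices to show that
$Y=\Sigma\cap\bP(\fr^\Gamma)$ is not even.

Let $J\subset\bP(\fr^\Gamma)$ be the set of nilpotent points. It is the join of the two conics of
nilpotent elements in the two copies of $\msl_2$. We have $(\be_1,h)=(\be_2,h)=-1$, so the
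$SL_2\times SL_2$-orbit of $h$ is a product of two smooth affine quadric surfaces. The closure of its
image in $\bP(\fr^\Gamma)$ contains $J$. Hence $J\subset Y$.

Now let $[x]\in Y\setminus J$. By the Chevalley restriction theorem, the semisimple part of $x$ is
conjugate to a nonzero multiple of $h$. Since $x$ lies in the closure of $\bC^*Rh$, we also have
$\dim Rx\le\dim Rh$, and so $x$ is semisimple. Consequently $[x]$ is $SL_2\times SL_2$-conjugate to
$[h']$ for some $h'$ in the orbit of $h$ under the Weyl group of $\fr$.

The root $\al$ is long, so all roots of $\fr$ take the values $0,\pm1$ on $h$ and on $h'$. Thus the
projection of $h'$ to the span of $\be_1,\be_2$ has squared length at most $1$. But $(h',h')=3/2$, so the
$\mathfrak z$-component of $h'$ is nonzero. It follows that the orbit of $[h']$ is closed in
$Y\setminus J$ and isomorphic to the orbit of $h'$. The latter is a product of at most two smooth affine
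quadric surfaces.

We conclude that $Y\setminus J$ is a finite disjoint union of such products. Hence
$H^*_c(Y\setminus J;\bZ)$ is free and concentrated in even degrees. Example \ref{conics} and the exact
sequence
\[
0\to H^5(Y;\bZ)\to H^5(J;\bZ)\to H^6_c(Y\setminus J;\bZ)
\]
give $H^5(Y;\bZ)=\bZ/2$. In particular, $H^5(Y;\bF_2)\ne0$.
\end{proof}

\begin{example}
For $\g=\so_8$ we have $\fr=\msl_2^{\oplus3}$, and $\Sigma\subset\bP^8$ is given by
$\det p_1=\det p_2=\det p_3$. The fourfold $Y$ is obtained by requiring $p_3$ to be diagonal.
\end{example}

\subsection{Complete flags}
We now compute $A''_\la$ for all $\la=\sum m_i\om_i$ when $\g=\so_{w+4}$ with $w=4$ or $5$, that is, in
types $D_4$ and $B_4$. Here $\theta=\om_2$, and we put $m=m_2$.

We have $\fr=\msl_2\oplus\so(W)$ and $\g_{-1}=\bC^2\T W$, where $\dim W=w$. Write $\xi\in\g_{-1}$ as a
pair of vectors $a,b\in W$, and let $Q(\xi)\in S^2\bC^2$ be their Gram matrix. Each simple factor of $\fr$
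occurs once in $S^2\g_{-1}$, and $h$ has a nonzero component in each factor. Therefore the coordinates of
$\mu$ span the same space as the coordinates of $Q$ and $a\wedge b$.

We call $e=\ell\T y\in\g_{-1}$ \emph{extremal} if $y$ is isotropic. By Lemma \ref{orbit}, a general
element of $\g_{-1}$ is a sum of two extremal ones.

\begin{lem}\label{invariants}
Let $g$ be a form of degree $2m$ on $\g_{-1}$ such that $g(te_1+t^{-1}e_2)=g(e_1+e_2)$ for all
$t\in\bC^*$ and all extremal $e_1,e_2$. Then $g$ is a form of degree $m$ in the coordinates of $\mu$.
\end{lem}
\begin{proof}
Such forms make up an $SL_2$-module. An irreducible submodule is spanned by the coordinates of an
equivariant polynomial map $\Phi:\g_{-1}\to S^j\bC^2$. For general $\xi=\ell_1\T y_1+\ell_2\T y_2$, the
vector $\Phi(\xi)$ is fixed by the torus of $SL_2$ with eigenvectors $\ell_1,\ell_2$. So $j$ is even and
$\Phi(\xi)$ is proportional to $(\ell_1\ell_2)^{j/2}$, hence to $Q(\xi)^{j/2}$.

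The ratio $\Phi/Q^{j/2}$ is regular outside the locus $Q=0$, which has codimension at least two. It is
therefore an $SL_2$-invariant polynomial. By the first fundamental theorem for $SL_2$, it is a polynomial
in the coordinates of $a\wedge b$.
\end{proof}

Let us write down $D_\la$. If $w=4$, then $\fr=\msl_2^{\oplus3}$ and $D_\la$ is spanned by the monomial
$\pi=x_{\al_1}^{m_1}x_{\al_3}^{m_3}x_{\al_4}^{m_4}$. In this case we put $s=0$.

Let $w=5$. Denote by $\langle u_1\rangle\subset\langle u_1,u_2\rangle$ the isotropic flag in $W$ fixed by
$\fb\cap\so(W)$, and put $E=\langle u_1,u_2\rangle^\perp$, so $\dim E=3$. For $y\in W$ let $\bar y\in E^*$
be the restriction of $(y,\cdot)$. For $z\in\so(W)$ put
\[
\Delta(z)=(zu_1,zu_1),\qquad \nu(z)=(z\,\cdot,\cdot)|_E\in\Lambda^2E^*.
\]
Both depend only on $z$ modulo $\fb$. For the vector representation of $\so_5$ the top component is
spanned by $\Delta$. For the spin representation it is spanned by the three coordinates of $\nu$. Since
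$\so_5\simeq\mathfrak{sp}_4$, the inclusion in Lemma \ref{basic}(ii) is an equality for this algebra: this
is dual to the embedding $V^a_{\la+\la'}\subset V^a_\la\T V^a_{\la'}$ proved in type $C$ in \cite{FFoL}.
Therefore
\[
D_\la=\pi\cdot\{\text{forms of degree $s$ in $\nu$}\},\qquad
\pi=x_{\al_1}^{m_1}\Delta^{m_3},\quad s=m_4.
\]
We identify $\Lambda^3E^*$ with $\bC$.

\begin{prop}\label{face}
The space $A''_\la$ is spanned by the products
\begin{equation}\label{products}
\pi\cdot g(\mu(\xi))\cdot(\nu\wedge\bar a)^i(\nu\wedge\bar b)^{s-i},\qquad0\le i\le s,
\end{equation}
where $g$ is a form of degree $m$ and the last two factors are absent if $s=0$. If $m>0$, then
$X(A''_\la)$ is isomorphic to $\Sigma$ for $s=0$ and to $\Sigma\times\bP^1$ for $s>0$.
\end{prop}
\begin{proof}
We first bound the degrees of elements of $A_\la$ along certain subspaces. Let $\al'=\theta-\al_2$ be the
highest weight of $\g_1$. Then $\la(\al'^\vee)$ equals $m_1+m_2+m_3+m_4$ for $w=4$ and
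$m_1+m_2+2m_3+m_4$ for $w=5$. In both cases it equals $m+d$.

For a nonzero extremal $e=\ell\T y$, let
\[
\fn_e=\bC\ell^2\oplus(y\wedge y^\perp)\subset\fr
\]
be the nilradical of the stabilizer of $\bC e$. We have $\fn_e\subset[\g_1,e]$. Indeed, it is enough to
check this for $e=f_{\al'}$. The roots of $\fn_e$ are then the roots $\be$ of $\fr$ with $(\be,\al')<0$,
and for these $\al'+\be$ is a root of $\g_1$.

The orbit of $f_{\al'}$ under the Borel subgroup of $\g_0$ is dense in the extremal cone. Also
$\exp(\mathrm{ad}\,\zeta)e\equiv e+[\zeta,e]\pmod\fb$ for $\zeta\in\g_1$. So Lemma \ref{basic}(iii) shows
that every element of $A_\la$ has degree at most $m+d$ along the image of $\bC e+\fn_e$ in $\g/\fb$.

Now take $f\in A'_\la$. By Lemma \ref{first}, $f=\pi\cdot G(\nu,\xi)$, where $G$ is a form of degree $s$
in $\nu$. Write
\[
G(\nu,\xi+te)=\sum_jt^jG_j(\nu).
\]
By the bound above, $\pi G_j$ has degree at most $m+d-j$ along $\fn_e$.

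For general $e$ the polynomial $\pi$ has its full degree $d-s$ along $\fn_e$. If $w=4$, this holds because
$\fn_e$ maps onto $\fl^-$. If $w=5$, it follows from $\Delta(y\wedge y')=(y,u_1)^2(y',y')$ for
$y'\in y^\perp$. Thus $G_j$ has degree at most $m+s-j$ along $\fn_e$.

For $s=0$ this says that $G_j=0$ when $j>m$. For $w=5$ and general $e$, the image $\nu(\fn_e)$ is the plane
$\bar y\wedge E^*=\{\nu:\nu\wedge\bar y=0\}$. Hence
\begin{equation}\label{divides}
(\nu\wedge\bar y)^{j-m}\ \text{ divides }\ G_j\qquad(j>m).
\end{equation}

Take two general extremal vectors $e_i=\ell_i\T y_i$. The linear forms $L_i=\nu\wedge\bar y_i$ are
independent. By \eqref{divides}, the coefficient of $t_1^{j_1}t_2^{j_2}$ in $G(\nu,t_1e_1+t_2e_2)$ is
divisible by
\[
L_1^{\max(j_1-m,0)}L_2^{\max(j_2-m,0)}.
\]
So $G$ has degree at most $2m+s$ in $\xi$. If it is homogeneous of that degree, then
\begin{equation}\label{shape}
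G(\nu,t_1e_1+t_2e_2)=(t_1t_2)^m\sum_{i=0}^sc_i\,(t_1L_1)^i(t_2L_2)^{s-i},
\end{equation}
where the $c_i$ depend only on $e_1,e_2$. The same conclusions hold for $w=4$, with $s=0$.

For $\xi=t_1e_1+t_2e_2$ we have $(\nu\wedge\bar a,\nu\wedge\bar b)=t_1L_1\ell_1+t_2L_2\ell_2$. Therefore
\eqref{shape} implies that for general $\xi$
\[
G(\nu,\xi)=\sum_{i=0}^sg_i(\xi)(\nu\wedge\bar a)^i(\nu\wedge\bar b)^{s-i},
\]
where $g_i(t_1e_1+t_2e_2)$ is a constant multiple of $(t_1t_2)^m$. The functions $g_i$ are polynomials.
This is clear for $s=0$. For $s>0$ they are regular wherever $\bar a$ and $\bar b$ are independent, that
is, outside a set of codimension two. By Lemma \ref{invariants}, $f$ is a linear combination of the
products \eqref{products}.

It remains to show that these products belong to $A_\la$. By Lemmas \ref{basic}(ii) and \ref{adjoint}, we
only have to check that $\nu\wedge\bar a$ and $\nu\wedge\bar b$ lie in $A_{\om_4}$ for $w=5$. The
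eigenspaces of $\theta$ in the spin representation have dimensions $4,8,4$. The middle one gives an
$8$-dimensional space of functions in $A_{\om_4}$ which are linear in $\xi$ and have degree at most one on
$\fl^-$. Those of degree zero on $\fl^-$ correspond to the six roots $\be$ of $\g_1$ with
$(\om_4,\be)>0$. Hence those of degree one form a $2$-dimensional subspace of $A'_{\om_4}$. By the part
already proved, applied with $m=0$ and $s=1$, this subspace is spanned by $\nu\wedge\bar a$ and
$\nu\wedge\bar b$.

Finally, for fixed general $\xi$ the point $(\nu\wedge\bar a:\nu\wedge\bar b)$ runs through $\bP^1$. So
$X(A''_\la)$ is a Veronese embedding of $\Sigma$ or a Segre--Veronese embedding of $\Sigma\times\bP^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) In types $A$ and $C$ all $\Fl^a_\la$ are Schubert varieties \cite{CL}, \cite{CLL}. In the other types
$\Fl^a_\theta$ is not even over $\bF_2$, by Corollary \ref{top}, Lemma \ref{adjoint} and Proposition
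\ref{Sigma}.

(b) The algebra $\g$ has a standard Levi subalgebra of type $B_4$ or $D_4$, and $\la$ is regular for it.
Apply Corollary \ref{top} and Propositions \ref{face} and \ref{Sigma}.

(c) If $\om_i$ is minuscule, the nilradical of the corresponding parabolic subalgebra is abelian. Then
$\Fl^a_{\om_i}$ is the classical flag variety. Otherwise $\om_i$ restricts to the highest root of a Levi
subalgebra of type $D_n$ ($n\ge4$) or $E_n$. Indeed, a node of a diagram of type $D$ or $E$ which is not an
end node is the second node of a subdiagram of type $D$. The non-minuscule end nodes are node $2$ in type
$E$, node $1$ in $E_7$ and $E_8$, and node $8$ in $E_8$. They are the adjoint nodes of $E_6$, $E_7$ and
$E_8$ respectively. Now use the proof of (a) and Corollary \ref{top}.
\end{proof}

\section{Orthogonal Grassmannians}\label{sec3}
\subsection{Explicit description}
Let $V=H\oplus W$ be an orthogonal sum of nondegenerate quadratic spaces with $\dim H=2k\ge4$ and
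$\dim W=w\ge3$, and let $\g=\so(V)$. Then $V_{\om_k}=\Lambda^kV$. We choose $\fb$ so that the highest weight
vector $v$ is the Pl\"ucker vector of a maximal isotropic subspace $U_0$ of $H=U_0\oplus U_0^*$.

Under $SO(H)$ we have $\Lambda^kH=\Lambda_+\oplus\Lambda_-$ with $v\in\Lambda_+$. Let
$\Omega_\pm\subset\bP(\Lambda_\pm)$ be the two families of maximal isotropic subspaces of $H$. We have
\begin{equation}\label{decomp}
\Lambda^kV=\Lambda_-\oplus\Lambda_+\oplus\bigoplus_{j\ge1}\Lambda^{k-j}H\T\Lambda^jW.
\end{equation}
We write a vector as $\eta+\vp$, where $\vp\in\Lambda_-$ and $\eta$ lies in the sum of the other summands.

Let $L\in\Omega_+$ and $Y\in\Hom(L,W)$. Choose a basis $a_i$ of $L$ and the dual basis $a_i^*$ of an
isotropic complement in $H$. Put $p(L,Y)=\eta+\vp$, where
\begin{equation}\label{pLY}
\begin{split}
\eta&=(a_1+Ya_1)\wedge\dots\wedge(a_k+Ya_k),\\
\vp&=-\frac12\sum_{i,l}(Ya_i,Ya_l)\,
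a_1\wedge\dots\wedge a_{i-1}\wedge a_l^*\wedge a_{i+1}\wedge\dots\wedge a_k.
\end{split}
\end{equation}
The matrix $(Ya_i,Ya_l)$ is symmetric, so $p(L,Y)$ is independent of the choices up to a scalar. When the
matrix is diagonal, each term of $\vp$ is a multiple of the Pl\"ucker vector of a member of $\Omega_-$.
Hence $\vp\in\Lambda_-$.

\begin{lem}\label{open}
The variety $\Fl^a_{\om_k}$ is the closure of the set of points $[p(L,Y)]$ in $\bP(\Lambda^kV)$. The group
$\Hom(H,W)$ acts on it linearly, and $Y'\in\Hom(H,W)$ sends $p(L,Y)$ to $p(L,Y+Y'|_L)$.
\end{lem}
\begin{proof}
The negative root vectors outside the nilradical $\Hom(U_0,W)\oplus\Lambda^2U_0^*$ annihilate $v$. So we may
apply Lemma \ref{basic}(i) with $\fn^-$ replaced by this nilradical. Its center contains $\Lambda^2U_0^*$.
For $Y\in\Hom(U_0,W)$, $Z\in\Lambda^2U_0^*$ and a basis $a_i$ of $U_0$ we thus get
\[
\exp(Y+Z)v=\exp(Z)\bigwedge_{i=1}^k\Bigl(a_i+Ya_i-\frac12\sum_l(Ya_i,Ya_l)a_l^*\Bigr).
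\]
In a coordinate function of definite weight, $\deg_Y+2\deg_Z$ is constant. So its term of lowest degree is
its term of lowest degree in $Y$. Taking the lowest term in $Y$ in each summand of \eqref{decomp} gives the
vector $\exp(Z)p(U_0,Y)$.

These vectors are dense, up to scalars, among all $p(L,Y)$. Their span is therefore stable under
$SO(H)\times O(W)$. It projects nontrivially to every nonzero summand of \eqref{decomp}, and these summands are
irreducible and pairwise non-isomorphic. So the span is $\Lambda^kV$. The coordinates of $\exp(Z)p(U_0,Y)$
are thus linearly independent, and they form a basis of $A_{\om_k}$.

If $Y'$ vanishes on $U_0^*$, the required operator comes from the action of $\bG_a^M$. The
$SO(H)$-conjugates of such maps $Y'$ span $\Hom(H,W)$.
\end{proof}

Let $U\subset V$ be a $k$-dimensional subspace whose projection $I$ to $H$ is isotropic. Put $K=U\cap W$ and
$j=\dim K$. Write a Pl\"ucker vector of $U$ as $\eta=\kappa\wedge\tilde\iota$, where $\kappa$ is a Pl\"ucker
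vector of $K$ and $\tilde\iota$ projects to a Pl\"ucker vector $\iota$ of $I$. Let
\[
\Psi_I=\{\psi\in\Lambda^j(I^\perp/I):\ \psi\wedge\iota\in\Lambda_-\},
\]
where $I^\perp$ is taken in $H$. Exterior powers carry the induced bilinear forms.

\begin{thm}\label{points}
A point $[\eta+\vp]$ with $\eta=0$ lies in $\Fl^a_{\om_k}$ if and only if it lies in $\Omega_-$. A point with
$\eta\ne0$ lies in $\Fl^a_{\om_k}$ if and only if $\eta$ is a Pl\"ucker vector of a subspace $U$ as above and
one of the following holds:
\begin{itemize}
\item $j=0$, $I\in\Omega_+$, and the point is $[p(I,Y)]$, where $U$ is the graph of $Y$;
\item $j=1$, $K$ is isotropic, and the point is a $\Hom(H,W)$-translate of $[(\kappa+\psi)\wedge\iota]$ with
$\psi\in\Psi_I$;
\item $j=2$ and $\vp=\psi\wedge\iota$, where $\psi\in\Psi_I$ and $2(\psi,\psi)=(\kappa,\kappa)$;
\item $j\ge3$ and $\vp$ is zero or a Pl\"ucker vector of a member of $\Omega_-$ containing $I$.
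\end{itemize}
In the case $j=1$ the points with a given $U$ form an affine line.
\end{thm}
\begin{proof}
Every point of $\Fl^a_{\om_k}$ is the limit at $\ve=0$ of $[p(L,Y)]$ for a pair $(L,Y)$ over $\bC((\ve))$.
The subspace $L$ extends over $O=\bC[[\ve]]$. By the elementary divisor theorem it has an $O$-basis $a_i$
such that
\[
Ya_i=\ve^{-s_i}y_i,\qquad y_i\in W\T O,\qquad s_1\ge\dots\ge s_j>0=s_{j+1}=\dots=s_k,
\]
with $y_1(0),\dots,y_j(0)$ independent. We choose the $a_i^*$ over $O$ as well and put $s=\sum s_i$.

Then $\ve^s\eta$ tends to a Pl\"ucker vector of a subspace $U$ as above. Its vectors $\kappa$ and $\iota$ are
the values at $\ve=0$ of $y_1\wedge\dots\wedge y_j$ and $a_{j+1}\wedge\dots\wedge a_k$. The vector $\ve^s\vp$
is given by \eqref{pLY} with the matrix
\[
C_{il}=\ve^{s-s_i-s_l}(y_i,y_l).
\]
Only $C_{11}$ can have a pole. If it does, the limit point is
$[a_1^*\wedge a_2\wedge\dots\wedge a_k]\in\Omega_-$. Every point of $\Omega_-$ arises in this way, with $j=1$
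and $y_1(0)$ non-isotropic. From now on we assume that $C$ has no pole. The case $j=0$ is clear.

Let $j=1$. Then $K$ is isotropic. The group $\Hom(H,W)$ is transitive on the subspaces $U$ with given $I$ and
$K$, so we may assume that $U=K\oplus I$. Then $y_l(0)\in K$ for all $l$, and only $C_{11}(0)$ can be nonzero.
Hence the limit of $\ve^s\vp$ lies on the line $\Psi_I\wedge\iota$. All points of this line occur: take $s_1=1$
and $y_1=y+\ve y'$, where $y$ spans $K$ and $y'$ is arbitrary.

Let $j=2$. Only the upper left $2\times2$ block $C'$ of $C(0)$ can be nonzero, and
$\det C'=(\kappa,\kappa)$. The limit of $\ve^s\vp$ is $\psi\wedge\iota$, where
\[
\psi=-\tfrac12\bigl(C'_{11}\,a_1^*\wedge a_2+C'_{12}\,(a_1\wedge a_1^*+a_2^*\wedge a_2)
+C'_{22}\,a_1\wedge a_2^*\bigr).
\]
This formula identifies symmetric $2\times2$ matrices with $\Psi_I$, and $2(\psi,\psi)=\det C'$. Conversely,
take $s_1=s_2=1$ and constant $y_i$. Changing $y_1,y_2$ by $SL_2$, we obtain all solutions of
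$2(\psi,\psi)=(\kappa,\kappa)$ with $(\kappa,\kappa)\ne0$. These are dense among all solutions, because the
equation defines a hypersurface whose fibers over $Gr(2,W)$ have constant dimension.

Let $j\ge3$. Only $C_{11}(0)$ can be nonzero, so the limit of $\ve^s\vp$ is a multiple of
$a_1^*\wedge a_2\wedge\dots\wedge a_k$. Conversely, every member of $\Omega_-$ containing $I$ has this form
for suitable $L$ and $a_i$. Take constant $y_i$, with $s_1=j-1$ and $s_2=\dots=s_j=1$. Then
$C_{11}=(y_1,y_1)$. If $K$ is not isotropic, this number takes every nonzero value while $\kappa$ stays fixed.
The remaining points lie in the closure of these.
\end{proof}

We denote by $S_j$ the set of points with $\eta\ne0$ and $\dim K=j$. For every $j$ the union of $\Omega_-$ and
the strata $S_i$ with $i\ge j$ is closed.

\subsection{Odd cohomology}
In this subsection coefficients are in $\bZ[1/2]$ unless stated otherwise. We call a variety $X$ \emph{pure}
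if $H_c^*(X)$ is free, vanishes in odd degrees, and each $H^{2i}_c(X;\bQ)$ has weight $2i$ in the sense of
mixed Hodge theory \cite{D}.

Products of pure varieties and vector bundles over them are pure. So is a variety filtered by closed subsets
with pure differences. A homogeneous bundle over a flag variety is trivial over each Schubert cell, so it is
pure if its fiber is.

\begin{lem}\label{pure}
The strata $S_j$ with $j\le3$ are pure.
\end{lem}
\begin{proof}
The subspaces $U$ with given $I$ and $K$ form the vector space $\Hom(I,W/K)$. For $j=0,1,3$ the pairs $(I,K)$
form a flag variety of $SO(H)\times SO(W)$. The fibers of $S_0$ and $S_1$ over it are affine spaces. For $j=3$
the members of $\Omega_-$ containing $I$ form a $\bP^3$ embedded by quadrics. So the fiber of $S_3$ is the
product of a vector space and $\bC^4/\pm1$, which is pure.

The stratum $S_2$ is a homogeneous bundle over the variety of subspaces $I$. Its fiber is a vector bundle over
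\[
\mathcal O=\{[\kappa+\psi]:\ [\kappa]\in Gr(2,W),\ \psi\in\bC^3,\ 2(\psi,\psi)=(\kappa,\kappa)\}.
\]
Let $f:\mathcal O\to Gr(2,W)$ be the projection, and let $G^\circ$ be the open set of nondegenerate planes.
The fibers of $f$ are smooth affine quadric surfaces over $G^\circ$ and cones $\bC^2/\pm1$ elsewhere. Hence
$R^if_!$ of the constant sheaf vanishes for $i\ne2,4$. For $i=4$ it is constant of weight four, and for $i=2$
it is extended by zero from $G^\circ$.

Let $\widetilde G^\circ\to G^\circ$ be the double cover given by $(\kappa,\kappa)=1$. Then $f^{-1}(G^\circ)$ is
the quotient of $\widetilde G^\circ\times\{2(\psi,\psi)=1\}$ by the simultaneous change of signs. The antipodal
map acts by $-1$ on $H^2_c$ of the quadric. So on $G^\circ$ the sheaf $R^2f_!$ is the sign local system of the
cover, placed in weight two. Its cohomology with compact supports is the anti-invariant part of
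$H^*_c(\widetilde G^\circ)$, with weights raised by two.

The variety $\widetilde G^\circ$ parametrizes ordered pairs of non-orthogonal isotropic lines in $W$. It is a
homogeneous bundle of affine spaces over a quadric, so it is pure. Thus all terms of the Leray spectral sequence
of $f$ are free, lie in even total degree, and have weight equal to that degree. Hence $\mathcal O$ is pure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
Let $k=4$ and $\Fl=\Fl^a_{\om_4}$. By Theorem \ref{points}, $J=S_4\cup\Omega_-$ is the join of $Gr(4,W)$ and
$\Omega_-$. Its complement is pure by Lemma \ref{pure}. So we have an exact sequence
\[
0\to H^{2i+1}(\Fl)\to H^{2i+1}(J)\to H_c^{2i+2}(\Fl\setminus J).
\]
Since $J$ is projective, the weights of $H^{2i+1}(J;\bQ)$ are at most $2i+1$. Thus the last map vanishes
rationally. Its target is free, so it is zero, and $H^{\mathrm{odd}}(\Fl)\simeq H^{\mathrm{odd}}(J)$.

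The variety $\Omega_-$ is a six-dimensional quadric embedded by twice its hyperplane class. As $2$ is
invertible,
\[
H^*(\Omega_-)=\bZ[1/2][\sigma]/(\sigma^7)\ \oplus\ \bZ[1/2]\,\varpi,\qquad\deg\varpi=6,\quad\sigma\varpi=0.
\]
Apply Lemma \ref{join}. The part of the tensor product coming from the first summand is the image of
$H^*(Gr(4,W))\T1$. The second summand contributes $H^*(Gr(4,W))/(\sigma)$ shifted by $6$, and the image of
$1\T H^*(\Omega_-)$ removes its lowest degree part. This is the required formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{torsion}]
For $w\ge6$ the Grassmannian $Gr(4,w)$ has $b_2=1$ and $b_4=2$. Hence $H^{11}(\Fl^a_{\om_4};\bQ)\ne0$. For
$k>4$ apply Corollary \ref{top} to the Levi subalgebra of type $\so_{N-2k+8}$.

Let $p$ be odd. Choose a power $w\ge8$ of $p$ and put $c=2(w-4)$, so that $c\ge w$ and $Gr(4,w)$ has
dimension $2c$. By the hard Lefschetz theorem, the cokernel of $\sigma$ on $H^*(Gr(4,w);\bQ)$ has dimension
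$b_{2c}$.

Now work over $\bF_p$. The cohomology of $Gr(4,w)$ injects into that of the complete flag variety. There
$\sigma=x_1+\dots+x_4$ with $x_i^w=0$, so $\sigma^w=0$. Hence $H^*(Gr(4,w);\bF_p)$ is a direct sum of graded
cyclic $\bF_p[\sigma]$-modules of length at most $w$. None of them is nonzero in both degrees $2c$ and $2c-2w$.
So the cokernel of $\sigma$ has dimension at least $b_{2c}+b_{2c-2w}>b_{2c}$. The cokernel over $\bZ[1/2]$
therefore has $p$-torsion, necessarily in positive degree. Theorem \ref{odd} transfers it to $\Fl^a_{\om_4}$.

Finally, let $k=2$ and $w\ge4$. Then $\Fl^a_{\om_2}$ is even over $\bQ$ by Lemma \ref{pure}. It is not even over
$\bF_2$, because $\om_2=\theta$. So its integral cohomology has $2$-torsion.
\end{proof}

\subsection{Poincar\'e polynomials}
Put $q=t^2$. Let $O_i(q)$ be the Poincar\'e polynomial of the variety of isotropic $i$-dimensional subspaces of
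$H$, where for $i=k$ only one family is counted. Let $Q_w(q)$ be that of the quadric in $\bP(W)$. Define
\begin{gather*}
c_0=1,\qquad c_1=q\,Q_w(q),\qquad
c_2=q^2\binom w2_q+\sum_{\substack{1\le i\le w-2\\ i\ \mathrm{odd}}}q^{2w-3-i}+\delta\,q^{3w/2-2},\\
c_j=\binom wj_q\Bigl(1+(q-1)\prod_{i=1}^{j-1}(1+q^i)\Bigr),\qquad j\ge3,
\end{gather*}
where $\delta=1$ for even $w$ and $\delta=0$ for odd $w$.

\begin{cor}
Let $2\le k\le4$. The Poincar\'e polynomial of $\Fl^a_{\om_k}$ equals
\[
O_k(q)+\sum_{j=0}^{\min(k,w)}q^{(k-j)(w-j)}O_{k-j}(q)\,c_j+(1+t^{-1})P_{\mathrm{odd}}(t).
\]
Here $P_{\mathrm{odd}}=0$ unless $k=4$ and $w\ge4$, in which case
\[
P_{\mathrm{odd}}(t)=\sum_{i=1}^{2(w-4)}\bigl(b_{2i}(Gr(4,w))-b_{2i-2}(Gr(4,w))\bigr)t^{2i+7}.
\]
\end{cor}
\begin{proof}
For $j\le3$ the $j$-th summand is the Poincar\'e polynomial of $H^*_c(S_j;\bQ)$, by the proof of Lemma
\ref{pure}. Only $c_2$ needs a comment. The variety $\widetilde G^\circ$ is smooth of dimension $2w-4$ and is
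homotopy equivalent to the Grassmannian of oriented planes in $\mathbb R^w$. The rational cohomology of the
latter has a basis consisting of the powers $e^i$, $0\le i\le w-2$, of the Euler class and, for even $w$, the
Euler class of the orthogonal complement. Reversing the orientation changes the sign of both Euler classes.
Poincar\'e duality now gives $c_2$.

All connecting maps between the pure strata and their closed complement vanish, so the contributions add up.
The complement is $\Omega_-$, except when $k=4$ and $w\ge4$, where it is the join $J$. For $J$ we use
\eqref{joinP}, Theorem \ref{odd} and the hard Lefschetz theorem.
\end{proof}

\begin{example}
For $\so_8$ the Poincar\'e polynomial of $\Fl^a_{\om_2}$ is
\[
1+q+q^2+q^3+5q^4+5q^5+7q^6+4q^7+2q^8+q^9.
\]
Here the absence of a cell decomposition is invisible in rational cohomology. For $\so_{14}$ the variety
$\Fl^a_{\om_4}$ has $P_{\mathrm{odd}}(t)=t^{11}+t^{15}$.
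\end{example}

\end{document}
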